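\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ser}{\Q\langle\!\langle y\rangle\!\rangle}
\newcommand{\Free}{\mathcal{F}_m}
\newcommand{\Lead}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title{\textbf{Subtraction-free identities over noncommutative semifields, with applications to birational rowmotion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
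\maketitle

\begin{abstract}
We prove that every subtraction-free rational identity satisfied by matrices of all sizes holds in every skew semifield. Equivalently, the free skew semifield embeds in the free skew field. Thus noncommutative identities may be proved with subtraction and then tropicalized to arbitrary lattice-ordered groups. It also follows that the word problem for skew semifields is solvable in polynomial time.

We use this theorem to determine which noncommutative Laurent polynomials can be written without subtraction, in analogy with the theorems of P\'olya and Handelman.

We also prove a transfer theorem for rings. For birational rowmotion on an arbitrary finite poset, the outcome is that any periodicity or reciprocity formula valid for rational matrices is valid over all rings and all skew semifields.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper establishes the noncommutative form of the principle on which tropicalization rests: an identity built from addition, multiplication and inversion that is true for matrices is true in every skew semifield.

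For commuting variables the principle is elementary \cite[Lemma 2.1.6]{BFZ}. The semifield axioms reduce any subtraction-free expression to a quotient of two polynomials with positive coefficients. An identity between such expressions, once proved for real numbers by any method, therefore holds in every commutative semifield, including $(\R,\max,+)$. The birational rowmotion of Einstein and Propp \cite{EP} is a well-known beneficiary. Its periodicity on rectangles was proved with Pl\"ucker relations \cite{GR15}, and the piecewise-linear statement followed at no cost.

Many subtraction-free maps now have noncommutative versions \cite{BR,GK,JR}, and for these the reduction to a single fraction is unavailable. Grinberg and Roby \cite{GR} proved twisted periodicity of rowmotion on rectangles over every ring. Along the way they pointed out three places where a general principle is missing.
\begin{enumerate}
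\item Their proof subtracts, and no general argument carries its conclusion to semirings \cite[\S12]{GR}. They list this question as unresolved in \cite{GR26}. Speyer \cite{Speyer} has shown that a subtraction-free identity of rings can fail in a semiring.
\item An identity of skew fields can fail in a ring, as $x(yx)^{-1}y=1$ does.
\item An argument that divides by $2$ is not known to yield a result for all rings \cite[\S13.2]{GR}.
\end{enumerate}
Our main result, Theorem~\ref{thm.main}, removes the first obstacle for all identities and all skew semifields. Theorem~\ref{thm.Q} removes the third for all identities. Theorem~\ref{thm.toggle} removes the second for identities among birational toggles on any finite poset. For semirings that are not semifields we obtain a weaker statement, which assumes finitely many additional inverses (Corollary~\ref{cor.main}\,\textbf{(d)}).

The closest earlier results concern rings. By the work of Amitsur and Cohn, the rational identities of matrices are those of the free skew field, and they hold in every stably finite $\Q$-algebra \cite{Amitsur,Cohn}; see also \cite{PV}. This does not reach skew semifields. Their addition need not be cancellative, and even when it is, their rings of differences need not be stably finite. Semialgebras of noncommutative fractions were constructed by generators and relations in \cite{ZZ}, in order to extend Strassen's theory of preordered semirings. To our knowledge, neither the embedding of the free skew semifield in a skew field nor the decidability of its word problem was known.

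Our proof works in a ring of \emph{bounded elements} attached to a skew semifield. This ring is commutative modulo its radical, and invertibility in it can be tested on real characters. The heart of the argument is a ``frame lemma'' (Lemma~\ref{lem.frame}), which realizes any rational vector configuration as a free module over this ring. A dimension count then shows that a linear dependence among power series forces the same dependence in the semifield.

Sections~\ref{sec.semifields} and~\ref{sec.row} contain definitions. The results are stated in Section~\ref{sec.results}, which ends with an outline of the proofs. The proofs occupy Sections~\ref{sec.cor} to~\ref{sec.ring}, and Section~\ref{sec.open} lists what remains open.

\section{Skew semifields}\label{sec.semifields}

\begin{definition}
A \emph{semiring} is a set with a commutative associative addition and an associative multiplication with unity, satisfying both distributive laws. No zero is required. A \emph{skew semifield} is a semiring whose elements form a group under multiplication.
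\end{definition}

In a skew semifield $S$, the elements $n=1+\cdots+1$ are central. Hence there is a homomorphism $\Q_{>0}\to S$ with central image, and we use it silently. It need not be injective.

\begin{example}\label{exa.basic}
\textbf{(a)} A lattice-ordered group ($\ell$-group) is a skew semifield with $a+b:=a\vee b$. An example is the group $\Aut(\Omega)$ of order automorphisms of a chain $\Omega$, with the pointwise maximum.

\textbf{(b)} The formal power series in noncommuting variables over $\Q$ or $\R$ that have positive constant term form a skew semifield.
\end{example}

The next construction keeps track of leading terms. It is modelled on the operators on generalized power series used by Dubrovin \cite{Dubrovin}.

\begin{definition}
Let $\Omega$ be a chain and $S_0$ a skew semifield. Let $\Lead(\Omega,S_0)$ be the set of pairs $(\varphi,c)$ with $\varphi\in\Aut(\Omega)$ and $c:\Omega\to S_0$. Put
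\[
(\varphi,c)(\psi,d)=\bigl(\varphi\psi,\ \omega\mapsto c(\psi\omega)\,d(\omega)\bigr),
\qquad
(\varphi,c)+(\psi,d)=(\varphi\vee\psi,\ k),
\]
where $k(\omega)$ is $c(\omega)$ if $\varphi\omega>\psi\omega$, is $d(\omega)$ if $\varphi\omega<\psi\omega$, and is $c(\omega)+d(\omega)$ if $\varphi\omega=\psi\omega$.
\end{definition}

This is a skew semifield. Its multiplicative group is a wreath product, and distributivity holds because automorphisms are strictly increasing. The projection to $\Aut(\Omega)$ is a homomorphism.

\begin{definition}
A \emph{subtraction-free expression} is a formula built from $1,x_1,\ldots,x_m$ by addition, multiplication and inversion. It is \emph{defined} at a tuple of elements of a semiring if all the inverses in it exist there.

Let $\Ser$ be the ring of power series in noncommuting variables $y_1,\ldots,y_m$. The \emph{expansion} of a subtraction-free expression $e$ is
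\[
\widehat e:=e(1+y_1,\ldots,1+y_m)\in\Ser,
\]
which exists by Example~\ref{exa.basic}\,\textbf{(b)}. The skew semifield of all expansions is denoted by $\Free$.
\end{definition}

Let $F$ be the free group on $x_1,\ldots,x_m$. Distinct reduced words in the $1+y_i$ are linearly independent, over $\Q$ and hence over $\R$ \cite{Fox}. We therefore regard $\Q[F]$ as a subring of $\Ser$.

\section{Noncommutative birational rowmotion}\label{sec.row}

We recall the definitions of \cite[\S3]{GR}. Let $P$ be a nonempty finite poset, and let $\widehat P$ be obtained by adjoining a least element $0$ and a greatest element $1$. A \emph{labeling} over a semiring $\K$ is a map $f:\widehat P\to\K$. For $v\in P$, the \emph{toggle} $T_v$ replaces the label $f(v)$ by
\[
\Bigl(\sum_{u\lessdot v}f(u)\Bigr)\,f(v)^{-1}\,\Bigl(\sum_{u\gtrdot v}f(u)^{-1}\Bigr)^{-1},
\]
provided that these inverses exist. \emph{Birational rowmotion} is $R=T_{v_1}\circ\cdots\circ T_{v_n}$, where $(v_1,\ldots,v_n)$ is a linear extension of $P$. Over an $\ell$-group the new label is
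$\bigl(\bigvee_{u\lessdot v}f(u)\bigr)f(v)^{-1}\bigl(\bigwedge_{u\gtrdot v}f(u)\bigr)$, so that $R$ becomes a noncommutative piecewise-linear rowmotion.

\begin{definition}
Fix any sequence $v_1,\ldots,v_N$ of elements of $P$. Given a labeling $f$, set $f_0=f$ and $f_j=T_{v_j}f_{j-1}$. Call $f$ \emph{admissible} if $f_0,\ldots,f_N$ are defined and all their labels are invertible. A \emph{toggle identity} is an equation between two nonzero noncommutative polynomials, with positive integer coefficients, in the labels $f_j(u)$ and their inverses.
\end{definition}

\section{Transfer: statements of the results}\label{sec.results}

\subsection{Skew semifields}

\begin{theorem}[Transfer theorem]\label{thm.main}
For subtraction-free expressions $e$ and $e'$, the following are equivalent.
\begin{enumerate}
\item[\textbf{(a)}] We have $e(x)=e'(x)$ for every skew semifield $S$ and every $x\in S^m$.
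\item[\textbf{(b)}] We have $e(X)=e'(X)$ for every tuple $X$ of rational square matrices, of any common size, at which both sides are defined.
\item[\textbf{(c)}] We have $\widehat e=\widehat{e'}$.
\end{enumerate}
Thus $\Free$ is the free skew semifield on the generators $1+y_1,\ldots,1+y_m$.
\end{theorem}

Condition \textbf{(b)} is equality in the free skew field over $\Q$ \cite{Amitsur}. So the theorem identifies the free skew semifield with the subtraction-free part of the free skew field.

\begin{corollary}\label{cor.main}
\begin{enumerate}
\item[\textbf{(a)}] Addition in a free skew semifield is cancellative.
\item[\textbf{(b)}] Whether two formulas agree in all skew semifields can be decided in deterministic polynomial time.
\item[\textbf{(c)}] Every subtraction-free identity of matrices holds in every $\ell$-group, with $+$ read as $\vee$.
\item[\textbf{(d)}] For every subtraction-free identity $e=e'$ of matrices, there are finitely many subtraction-free expressions $g_1,\ldots,g_k$ such that, in every semiring, $e(x)=e'(x)$ whenever $e,e',g_1,\ldots,g_k$ are all defined at $x$.
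\end{enumerate}
\end{corollary}

In contrast to \textbf{(b)}, the word problem for free $\ell$-groups is coNP-complete \cite{GM}. The auxiliary expressions in \textbf{(d)} cannot be omitted, by Speyer's example.

\begin{example}
Let $p=(1+x_1)^{-1}$ and $p'=(1+x_1^{-1})^{-1}$, and define $q,q'$ likewise from $x_2$. For matrices we have $p'=1-p$ and $q'=1-q$, whence $pq-qp=p'q'-q'p'$. Therefore $pq+q'p'=qp+p'q'$ in every skew semifield.
\end{example}

\subsection{Positivity}

We next ask which Laurent polynomials lie in $\Free$. A \emph{pointed weighted chain} $\theta$ consists of a chain $\Omega$, a point $\omega\in\Omega$, and a group homomorphism
\[
F\to\Lead(\Omega,\R_{>0}),\qquad w\mapsto(\varphi_w,c_w).
\]
Let $p=\sum_w p_ww\in\Q[F]$ be nonzero. Call $w\in\supp p$ \emph{leading} if $\varphi_w(\omega)$ is as large as possible among the words of $\supp p$, and set
\[
\lc_\theta(p):=\sum_{w\text{ leading}}p_w\,c_w(\omega)\in\R .
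\]

\begin{theorem}[Positivity criterion]\label{thm.polya}
A nonzero $p\in\Q[F]$ has a subtraction-free expression if and only if $\lc_\theta(p)>0$ for every pointed weighted chain $\theta$. This condition is decidable.
\end{theorem}

In the commutative criterion of P\'olya and Handelman \cite{Handelman}, the role of the sets of leading words is played by the faces of the Newton polytope.

\begin{example}
For $\lambda\in\Q$, the element $x_1x_2+x_1^{-1}+x_2^{-1}-\lambda$ has a subtraction-free expression if and only if $\lambda<3$. Indeed, the word $1$ can be leading only if $x_1$ and $x_2$ both fix $\omega$. In that case $\lc_\theta=st+s^{-1}+t^{-1}-\lambda$ with arbitrary $s,t>0$.

On the other hand, $x_1^2-x_1x_2+x_2^2$ has no such expression, although its commutative image has one. It suffices to choose automorphisms of $\Q$ for which $x_1x_2$ is the only leading word.
\end{example}

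\subsection{Rings}

A \emph{rational expression} may use subtraction as well.

\begin{theorem}\label{thm.Q}
Let $e,e',g_1,\ldots,g_k$ be rational expressions. Suppose that, in every $\Q$-algebra, $e(x)=e'(x)$ whenever all these expressions are defined at $x$. Then the same is true in every ring.
\end{theorem}

\begin{theorem}\label{thm.toggle}
Suppose that a toggle identity holds for all admissible labelings by rational square matrices. Then it holds for all admissible labelings over every ring, and for all labelings over every skew semifield.
\end{theorem}

\begin{corollary}\label{cor.row}
Let $P$ be any nonempty finite poset, $N\ge2$, and $\sigma$ a permutation of $\widehat P$. Consider the formula
\[
(R^Nf)(u)=ab^{-1}\,f(\sigma u)\,a^{-1}b\quad\text{for all }u\in\widehat P,
\qquad\text{where }a=f(0),\ b=f(1).
\]
If it holds for rational matrices whenever $R^Nf$ is defined, then it holds over every ring whenever $R^Nf$ is defined. It also holds over every skew semifield, and in particular over every $\ell$-group.
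\end{corollary}

For instance, the periodicity theorem of \cite{GR} passes to $\ell$-groups, and each conjecture of \cite[\S13]{GR} is equivalent to its special case for rational matrices.

\subsection{The structure of the proofs}

\begin{enumerate}
\item Section~\ref{sec.cor} proves the easy implications of Theorem~\ref{thm.main} and derives the corollaries.
\item Section~\ref{sec.bounded} introduces the ring $B$ of bounded elements and its characters.
\item Section~\ref{sec.frame} proves the frame lemma.
\item Section~\ref{sec.network} shows that an identity of power series yields an identity in $B$.
\item Section~\ref{sec.general} applies this twice, to two different skew semifields, and completes the proof of Theorem~\ref{thm.main}.
\item Section~\ref{sec.polya} proves Theorem~\ref{thm.polya}, and Section~\ref{sec.ring} proves Theorems~\ref{thm.Q} and~\ref{thm.toggle}.
\end{enumerate}

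\section{First reductions}\label{sec.cor}

\begin{proof}[The easy implications of Theorem~\ref{thm.main}]
For \textbf{(a)}$\Rightarrow$\textbf{(c)}, take $S=\Free$.

For \textbf{(b)}$\Rightarrow$\textbf{(c)}, let $X_i$ be left multiplication by $1+y_i$ on the quotient of $\Ser$ by the terms of degree $>k$. Every subtraction-free expression is defined and invertible at $X$, and its value is left multiplication by its expansion. So $\widehat e$ and $\widehat{e'}$ agree up to degree $k$, for every $k$.

For \textbf{(c)}$\Rightarrow$\textbf{(b)}, note that the entries of $e(X)$ are rational functions of the entries of $X$. Their Taylor series at the tuple of identity matrices are determined by $\widehat e$.
\end{proof}

It remains to prove \textbf{(c)}$\Rightarrow$\textbf{(a)}. Passing to $h=e^{-1}e'$, we must show:
\begin{equation}\label{eq.goal}
\text{if }\widehat h=1,\text{ then }h(x)=1\text{ for every skew semifield $S$ and every }x\in S^m.
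\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor.main} using Theorem~\ref{thm.main}]
Parts \textbf{(a)} and \textbf{(c)} are immediate.

For \textbf{(b)}, the constructions \eqref{eq.real} below turn the two formulas into a linear representation of $\widehat e-\widehat{e'}$ of linear dimension, with entries of polynomial bit size. Whether such a series vanishes is decided in polynomial time by linear algebra \cite{Tzeng}.

For \textbf{(d)}, Birkhoff's completeness theorem for equational logic gives a finite chain of expressions from $e$ to $e'$, each step of which applies one skew semifield axiom to a subexpression. Let the $g_j$ be the members of this chain. Each step is valid in any semiring in which both of its expressions are defined.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.row} using Theorem~\ref{thm.toggle}]
The formula is a family of toggle identities. If $\K$ is a ring and $R^Nf$ is defined with $N\ge2$, then all labels of $f,Rf,\ldots,R^Nf$ are invertible \cite[\S3.6]{GR}. Every intermediate label is one of these, so $f$ is admissible.
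\end{proof}

\section{Proof of transfer: bounded elements}\label{sec.bounded}

Fix a skew semifield $S$. Call $a\in S$ \emph{bounded} if $a+c=n$ for some $c\in S$ and some positive integer $n$. The set $O$ of bounded elements contains the positive rationals and is closed under addition and multiplication. It also contains every summand of each of its elements. For $a\in S$ and $\varepsilon\in\Q_{>0}$, the equation $\varepsilon(\varepsilon+a)^{-1}+a(\varepsilon+a)^{-1}=1$ shows that
\begin{equation}\label{eq.inv}
(\varepsilon+a)^{-1}\in O.
\end{equation}

Let $B=B(S)$ be the ring of formal differences of $O$, and write $[a]$ for the class of $a\in O$. Thus $[a]=[a']$ if and only if $a+c=a'+c$ for some $c\in O$. The ring $B$ is a $\Q$-algebra. It may be zero, as it is for $\ell$-groups. The set
\[
B_+:=\{0\}\cup\{[a]:a\in O\}
\]
is closed under addition and multiplication. For every $b\in B$ there is an integer $n$ with $n\pm b\in B_+$.

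A \emph{character} is a unital ring homomorphism $\xi:B\to\R$ that is nonnegative on $B_+$. We apply characters to matrices entrywise.

Part \textbf{(a)} of the next lemma is the representation theorem of Krivine, Kadison and Dubois \cite{Krivine}. We include its proof by pure states (compare \cite{BSS}), since our ring is not commutative.

\begin{lemma}\label{lem.char}
\begin{enumerate}
\item[\textbf{(a)}] If $b\in B$ satisfies $\xi(b)>0$ for all characters $\xi$, then $b-\varepsilon\in B_+$ for some $\varepsilon\in\Q_{>0}$, and $b$ is invertible.
\item[\textbf{(b)}] If $G$ is a square matrix over $B$ and $\xi(G)$ is invertible for all characters $\xi$, then $G$ is invertible.
\end{enumerate}
\end{lemma}

In particular, if there are no characters, then $0$ is invertible and $B=0$.

\begin{proof}
\textbf{(a)} By \eqref{eq.inv}, every element of $\varepsilon+B_+$ is invertible. If $-1\in B_+$, then $B=0$ and there is nothing to prove. So assume $-1\notin B_+$. Then
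\[
\mu(t):=\inf\{q\in\Q: q-t\in B_+\}
\]
is a real-valued sublinear function on the $\Q$-vector space $B$, and $\mu(q)=q$ for $q\in\Q$.

Call a $\Q$-linear map $\phi:B\to\R$ a \emph{state} if $\phi(1)=1$ and $\phi(B_+)\ge0$. The Hahn--Banach theorem gives a $\Q$-linear $\phi_0\le\mu$ with $\phi_0(-b)=\mu(-b)$, and this $\phi_0$ is a state. The states form a compact convex subset of $\R^B$. Hence $\phi\mapsto\phi(b)$ attains its minimum at an extreme state.

Every extreme state $\phi$ is a character. Indeed, suppose that $t,1-t\in B_+$ and $0<\phi(t)<1$. Then $\phi$ is a proper convex combination of the states $\phi(t\,\cdot)/\phi(t)$ and $\phi((1-t)\,\cdot)/\phi(1-t)$. Hence $\phi(tb')=\phi(t)\phi(b')$ for all $b'\in B$. Such elements $t$ span $B$, because they include $1/2$ and $(1+t')/(n+2)$ whenever $t',n-t'\in B_+$.

It follows that $-\mu(-b)=\phi_0(b)>0$. This gives the required $\varepsilon$.

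\textbf{(b)} Let $J$ be the intersection of the kernels of all characters. By \textbf{(a)}, all elements of $1+J$ are invertible, so $J$ lies in the Jacobson radical. The ring $B/J$ is commutative. Let $\delta\in B$ lift the determinant of $G$ modulo $J$. Then $\xi(\delta^2)>0$ for all $\xi$, so $\delta$ is invertible. Thus $G$ is invertible modulo $J$, and therefore invertible.
\end{proof}

The map $O\to B$ is not injective in general, but the following substitute suffices.

\begin{lemma}\label{lem.cancel}
If $u,u^{-1}\in O$ and $[u]=1$, then $u=1$.
\end{lemma}

\begin{proof}
We have $u+c=1+c$ for some $c\in O$. Hence $u+n=1+n$ for some positive integer $n$. Induction gives $ku+n=k+n$ for all $k\ge1$. Taking $k=n$ and dividing by $n$, we get $u+1=2$.

Since $[u^{-1}]=1$ as well, we also have $u^{-1}+1=2$, that is, $1+u=2u$. So $2u=2$, and $u=1$.
\end{proof}

\section{The frame lemma}\label{sec.frame}

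Let $V$ be a finite set. A \emph{conditional system} on $V$ is a family of real numbers $\pi(v\mid A)\ge0$, for $v\in A\subseteq V$, such that
\[
\sum_{v\in A}\pi(v\mid A)=1,
\qquad
\pi(v\mid A')=\pi(v\mid A)\sum_{w\in A}\pi(w\mid A')
\quad\text{for }v\in A\subseteq A'.
\]
These are the conditional probability systems of game theory, where the following description is standard \cite{Myerson}. For any family $(\zeta_v)$ we write $\zeta_A=\sum_{v\in A}\zeta_v$.

\begin{lemma}\label{lem.weights}
For every conditional system $\pi$ there are monomials $\zeta_v\in\R[\tau]$ with positive coefficients such that $\pi(v\mid A)$ is the value of $\zeta_v/\zeta_A$ at $\tau=0$.
\end{lemma}

\begin{proof}
Put $A_0=V$ and $A_{j+1}=\{v\in A_j:\pi(v\mid A_j)=0\}$. These sets decrease strictly until they are empty. For $v\in A_j\setminus A_{j+1}$, let $\zeta_v=\pi(v\mid A_j)\tau^j$. Given a nonempty $A$, choose the largest $j$ with $A\subseteq A_j$. The value of $\zeta_v/\zeta_A$ at $0$ is
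\[
\pi(v\mid A_j)\Big/\sum_{w\in A}\pi(w\mid A_j)=\pi(v\mid A).\qedhere
\]
\end{proof}

For nonzero $u\in\Q^V$, let $u^\pi\in\R^V$ have entries $u_v\,\pi(v\mid\supp u)$ for $v\in\supp u$, and $0$ elsewhere. The point of the next lemma is that a single choice of sets works for all $\pi$.

\begin{lemma}\label{lem.uniform}
Let $W\subseteq\Q^V$ be a subspace of dimension $d$. There are finite sets $E_1,\ldots,E_d\subseteq W\setminus\{0\}$ such that, for every conditional system $\pi$, the $d$ vectors $\sum_{u\in E_k}u^\pi$ are linearly independent.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_d\in V$ whose coordinate functions form a basis of the dual of $W$. Let $W_k$ be the subspace of $W$ on which the coordinates $v_1,\ldots,v_{k-1}$ vanish. Among the vectors $u\in W_k$ with $u_{v_k}=1$, choose one for each support that occurs. Let $E_k$ be the resulting nonempty finite set.

Fix $\pi$, and take $\zeta$ from Lemma~\ref{lem.weights}. Let $\mathcal O\subset\R(\tau)$ be the ring of rational functions regular at $0$, and set
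\[
\Lambda=\{w\in W\otimes\R(\tau):\ \zeta_vw_v\in\mathcal O\text{ for all }v\in V\},
\qquad
w^{(k)}=\sum_{u\in E_k}\frac{u}{\zeta_{\supp u}}\in\Lambda .
\]
The value of $(\zeta_vw^{(k)}_v)_{v\in V}$ at $\tau=0$ is $\sum_{u\in E_k}u^\pi$. The vector $w^{(k)}$ vanishes at $v_1,\ldots,v_{k-1}$. Its entry at $v_k$ is the sum of the functions $1/\zeta_{\supp u}$ for $u\in E_k$, all of which are positive for $\tau>0$. Consequently the $w^{(k)}$ are linearly independent over $\R(\tau)$, and
\begin{equation}\label{eq.div}
1/\zeta_{\supp u}\in\mathcal O\,w^{(k)}_{v_k}\qquad\text{for all }u\in E_k.
\end{equation}

We claim that the $w^{(k)}$ generate $\Lambda$ over $\mathcal O$. By elimination, it suffices to show that $w_{v_k}\in\mathcal O\,w^{(k)}_{v_k}$ whenever $w\in\Lambda$ vanishes at $v_1,\ldots,v_{k-1}$. Assume $w_{v_k}\ne0$, and let
\[
A=\{v\in V:\zeta_vw_{v_k}\in\mathcal O\}.
\]
For $v\notin A$ we have $w_v/w_{v_k}\in\tau\mathcal O$. Since $w\in W_k\otimes\R(\tau)$, it follows that the coordinate $v_k$ is not a $\Q$-linear combination, on $W_k$, of the coordinates outside $A$. Hence some $u\in W_k$ has $u_{v_k}=1$ and $\supp u\subseteq A$. We may take $u\in E_k$. Then $\zeta_{\supp u}\,w_{v_k}\in\mathcal O$, and \eqref{eq.div} proves the claim.

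Finally, suppose that $\sum_k\gamma_k\sum_{u\in E_k}u^\pi=0$ with $\gamma_k\in\R$. Then $\tau^{-1}\sum_k\gamma_kw^{(k)}\in\Lambda$. As the $w^{(k)}$ are an $\mathcal O$-basis of $\Lambda$, each $\gamma_k/\tau$ lies in $\mathcal O$. So each $\gamma_k$ is $0$.
\end{proof}

We return to the skew semifield $S$. Let $z\in S^V$. For $v\in A\subseteq V$, put
\[
z^A=\Bigl(\sum_{w\in A}z_w^{-1}\Bigr)^{-1},\qquad
\alpha(v,A)=[z_A^{-1}z_v],\qquad
\beta(v,A)=[z_v^{-1}z^A].
\]
The elements in brackets are bounded, since in each case their sum over $v\in A$ is $1$. For $v\in A\subseteq A'$ we have
\[
\alpha(v,A')=\Bigl(\sum_{w\in A}\alpha(w,A')\Bigr)\alpha(v,A),
\qquad
\beta(v,A')=\beta(v,A)\sum_{w\in A}\beta(w,A').
\]
Thus $\xi\circ\alpha$ and $\xi\circ\beta$ are conditional systems for every character $\xi$.

For nonzero $c,u\in\Q^V$, define a row vector $c^\alpha$ and a column vector $u^\beta$ over $B$ by
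\[
c^\alpha_v=c_v\,\alpha(v,\supp c),\qquad u^\beta_v=u_v\,\beta(v,\supp u),
\]
with zero entries off the supports. If the two supports meet, the factors $z_v$ cancel in the product:
\[
c^\alpha u^\beta=\Bigl(\sum_vc_vu_v\Bigr)\,\bigl[z_{\supp c}^{-1}\,z^{\supp u}\bigr].
\]
If they do not meet, the product is $0$. In either case,
\begin{equation}\label{eq.orth}
c^\alpha u^\beta=0\qquad\text{whenever }\sum_vc_vu_v=0.
\end{equation}

\begin{definition}
Let $Z=(Z_v)_{v\in V}$ be a family of vectors in a $\Q$-vector space, and let $z\in S^V$. Define the right $B$-module
\[
M(Z,z)=\Bigl\{\eta\in B^V:\ c^\alpha\eta=0\text{ for all nonzero }c\in\Q^V\text{ with }\sum_vc_vZ_v=0\Bigr\}.
\]
\end{definition}

Two properties are immediate from the definition.
\begin{enumerate}
\item[(M1)] The module depends on $Z$ only through its linear relations. It does not change if all $z_v$ are multiplied on the left by one element of $S$.
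\item[(M2)] For $V'\subseteq V$, restriction maps $M(Z,z)$ into $M(Z|_{V'},z|_{V'})$.
\end{enumerate}

\begin{lemma}[Frame lemma]\label{lem.frame}
Suppose that the $Z_v$ span a space of dimension $d$. Then there is a $V\times d$ matrix $C$ over $B$ whose columns form a basis of $M(Z,z)$, and such that $\xi(C)$ has rank $d$ for every character $\xi$.
\end{lemma}

\begin{proof}
Let $K\subseteq\Q^V$ be the space of linear relations among the $Z_v$. Apply Lemma~\ref{lem.uniform} to $K^\perp$, obtaining sets $E_1,\ldots,E_d$. Apply it also to $K$, obtaining sets $E'_1,\ldots,E'_{|V|-d}$. Let $C$ have the columns $\sum_{u\in E_k}u^\beta$, and let $D$ have the rows $\sum_{c\in E'_k}c^\alpha$. By \eqref{eq.orth},
\[
\operatorname{im}C\subseteq M(Z,z)\subseteq\ker D .
\]

For every character $\xi$, the real matrices $\xi(C)$ and $\xi(D)$ have ranks $d$ and $|V|-d$, and $\xi(D)\xi(C)=0$. So the square matrices $(\,C\mid D^{T}\,)$ and $DD^{T}$ become invertible under every character. By Lemma~\ref{lem.char}\,\textbf{(b)}, they are invertible over $B$. In particular, the columns of $C$ are independent.

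Let $\eta\in\ker D$, and write $\eta=C\gamma+D^{T}\gamma'$. Then $DD^{T}\gamma'=0$, so $\gamma'=0$ and $\eta\in\operatorname{im}C$.
\end{proof}

\section{Proof of transfer: the identity in $B$}\label{sec.network}

\begin{proposition}\label{prop.B}
Let $h$ be a subtraction-free expression with $\widehat h=1$. Let $S$ be a skew semifield and $x\in S^m$. Then
\[
\bigl[(1+h(x))^{-1}\bigr]=\bigl[(1+h(x))^{-1}h(x)\bigr]\qquad\text{in }B(S).
\]
\end{proposition}

We first encode $h$ as a linear system. To each node $g$ of the parse tree of $h$, attach two symbols $g^-$ and $g^+$, its input and its output. Let $V$ be the set of all these symbols. Impose the following equations on a family $(t_v)_{v\in V}$:
\[
\begin{array}{l|l}
\text{node}&\text{equations}\\ \hline
g=1& t_{g^+}=t_{g^-}\\
g=x_i& t_{g^+}=x_i\,t_{g^-}\\
g=g_1g_2& t_{g_2^-}=t_{g^-},\quad t_{g_1^-}=t_{g_2^+},\quad t_{g^+}=t_{g_1^+}\\
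g=g_1^{-1}& t_{g_1^-}=t_{g^+},\quad t_{g_1^+}=t_{g^-}\\
g=g_1+g_2& t_{g_1^-}=t_{g^-},\quad t_{g_2^-}=t_{g^-},\quad t_{g^+}=t_{g_1^+}+t_{g_2^+}
\end{array}
\]
There are three kinds: \emph{copy equations} $t_u=t_v$, \emph{letter equations} $t_u=x_it_v$, and \emph{sum equations} $t_u=t_v+t_w$.

\begin{lemma}\label{lem.net}
\begin{enumerate}
\item[\textbf{(a)}] For every skew semifield $S$, every $x\in S^m$ and every $s\in S$, the system has a solution in $S^V$ with $t_{h^-}=s$ and $t_{h^+}=h(x)s$.
\item[\textbf{(b)}] Let $\eta$ be a map from $V$ to a ring. Suppose that $\eta_u=\eta_v$ for every copy equation and every letter equation. Suppose that for every sum equation we have $\eta_u=a\eta_v+a'\eta_w$ for some $a,a'$ with $a+a'=1$. Then $\eta$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction on the parse tree. In \textbf{(a)}, a node $g=g_1^{-1}$ with input $s$ is handled by giving $g_1$ the input $g_1(x)^{-1}s$. In \textbf{(b)}, at a node $g=g_1+g_2$, the map $\eta$ is constant on each of the two subtrees, with value $\eta_{g^-}$ on both. Hence $\eta_{g^+}=(a+a')\eta_{g^-}=\eta_{g^-}$. The other cases are immediate.
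\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.B}]
We may assume $B\neq0$, so that characters exist. Use Lemma~\ref{lem.net}\,\textbf{(a)} twice, with input $1$. It gives a solution $z\in S^V$ for the tuple $x$, and a solution $Z\in\Free^V$ for the tuple $(1+y_i)_i$. We have
\[
z_{h^-}=1,\qquad z_{h^+}=h(x),\qquad Z_{h^-}=Z_{h^+}=1.
\]
View the $Z_v$ as vectors in $\Ser$. Let $d$ be the dimension of their span, let $M=M(Z,z)$, and let $C$ be given by the frame lemma.

\medskip\noindent\emph{Step 1: copy and sum equations.}
Let $\eta\in M$. A copy equation gives the relation $Z_u-Z_v=0$, and also $z_u=z_v$. The corresponding condition on $\eta$ is $\frac12\eta_u-\frac12\eta_v=0$. A sum equation gives $Z_u-Z_v-Z_w=0$, and also $z_u+z_v+z_w=2z_u$. The corresponding condition, multiplied by $2$, is
\[
\eta_u=[z_u^{-1}z_v]\,\eta_v+[z_u^{-1}z_w]\,\eta_w,
\]
where the two coefficients add up to $1$. So every $\eta\in M$ satisfies the hypotheses of Lemma~\ref{lem.net}\,\textbf{(b)} for copy and sum equations.

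\medskip\noindent\emph{Step 2: letter equations.}
Let $V_i$ be the set of leaves labeled $x_i$. For $g\in V_i$ we have $Z_{g^+}=(1+y_i)Z_{g^-}$ and $z_{g^+}=x_iz_{g^-}$. By (M1), the inputs and the outputs of these leaves define one and the same module $M_i\subseteq B^{V_i}$. By (M2),
\[
\Delta_i\eta:=(\eta_{g^+}-\eta_{g^-})_{g\in V_i}\in M_i\qquad\text{for all }\eta\in M.
\]
Let $d_i$ be the dimension of the span of the $Z_{g^-}$ with $g\in V_i$. The frame lemma gives a $V_i\times d_i$ matrix $C_i$ whose columns form a basis of $M_i$. So $\Delta_iC=C_iG_i$ for some $d_i\times d$ matrix $G_i$ over $B$.

Let $G$ be the matrix obtained by stacking row $h^-$ of $C$ on top of $G_1,\ldots,G_m$. It has $d$ columns and $1+\sum_id_i$ rows.

\medskip\noindent\emph{Step 3: the dimension count.}
The span of the $Z_v$ contains $1$. It also contains $y_iZ_{g^-}=Z_{g^+}-Z_{g^-}$ for each $g\in V_i$. The sum $\Q+\sum_iy_i\Ser$ is direct, and left multiplication by $y_i$ is injective. Therefore
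\[
1+\sum_id_i\le d .
\]

\medskip\noindent\emph{Step 4: $G$ is invertible.}
Let $\xi$ be a character, and suppose that $\gamma\in\R^d$ satisfies $\xi(G)\gamma=0$. Put $\eta=\xi(C)\gamma\in\R^V$. Then $\eta_{h^-}=0$ and $\Delta_i\eta=\xi(C_i)\xi(G_i)\gamma=0$. Step~1, applied to the columns of $C$, supplies the remaining hypotheses of Lemma~\ref{lem.net}\,\textbf{(b)}. So $\eta=0$, and $\gamma=0$ because $\xi(C)$ has rank $d$.

Thus $\xi(G)$ is injective. By Step~3, $G$ is square and $\xi(G)$ is invertible. By Lemma~\ref{lem.char}\,\textbf{(b)}, $G$ is invertible over $B$.

\medskip\noindent\emph{Step 5: conclusion.}
Choose $\gamma\in B^d$ with $G\gamma=(1,0,\ldots,0)^T$, and let $\eta=C\gamma\in M$. Then $\eta_{h^-}=1$ and $\Delta_i\eta=0$ for all $i$. By Step~1 and Lemma~\ref{lem.net}\,\textbf{(b)}, every entry of $\eta$ is $1$. The condition that the relation $Z_{h^-}-Z_{h^+}=0$ imposes on this element of $M$ is exactly the asserted equality.
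\end{proof}

\section{Proof of transfer: the general case}\label{sec.general}

Proposition~\ref{prop.B} is empty for an $\ell$-group, where $B=0$. We recover the lost information by applying it to a semifield of leading terms.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We prove \eqref{eq.goal}. Let $\widehat h=1$, let $x\in S^m$, and put $u=h(x)$.

For $a,b\in S$, write $a\preceq b$ if $b^{-1}a\in O$. Equivalently, $a+c=nb$ for some $c\in S$ and some positive integer $n$. This is a preorder, invariant under multiplication on both sides, and $a+b$ is a least upper bound of $a$ and $b$. The associated partially ordered group $\Gamma$ is therefore an $\ell$-group, and $S\to\Gamma$ is a homomorphism of skew semifields.

By Holland's theorem \cite{Holland}, every $\ell$-group embeds in $\Aut(\Omega)$ for some chain $\Omega$, with joins computed pointwise. Fix such an embedding of $\Gamma$. Let $\varphi_i$ and $\varphi$ be the images of $x_i$ and $u$.

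In $L=\Lead(\Omega,\R_{>0})$, let $\widetilde x_i=(\varphi_i,1)$ and $\widetilde u=h(\widetilde x)$. The first component of $\widetilde u$ is $\varphi$. Every bounded element $(\psi,c)$ of $L$ satisfies $\psi\le\mathrm{id}$. Hence, for each $\omega\in\Omega$, the rule
\[
\xi_\omega(\psi,c)=\begin{cases}c(\omega),&\text{if }\psi\omega=\omega,\\ 0,&\text{if }\psi\omega<\omega\end{cases}
\]
is additive and multiplicative on bounded elements. It defines a character of $B(L)$.

The elements $(1+\widetilde u)^{-1}$ and $(1+\widetilde u)^{-1}\widetilde u$ add up to $1$, and by Proposition~\ref{prop.B} they have the same class in $B(L)$. So $\xi_\omega$ takes the value $1/2$ on both. In particular, the first components of both fix $\omega$, and hence so does $\varphi$. As $\omega$ was arbitrary, $u$ maps to the identity of $\Gamma$. This means that $u,u^{-1}\in O$.

Now apply Proposition~\ref{prop.B} to $S$ itself. Since $1+u\in O$, we may multiply the resulting equality on the left by $[1+u]$. This gives $[u]=1$, and Lemma~\ref{lem.cancel} yields $u=1$.
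\end{proof}

\section{Proof of the positivity criterion}\label{sec.polya}

\begin{proof}[Proof of Theorem~\ref{thm.polya}]
\emph{Necessity.} Suppose that $p=\widehat e$. Write $p=p_+-p_-$, where $p_+$ and $p_-$ have nonnegative coefficients and disjoint supports. We may assume $p_-\ne0$. Also $p_+\neq0$, because $\widehat e$ has positive constant term. By Theorem~\ref{thm.main}, the identity $p_+=p_-+e$ holds in every skew semifield.

Fix a pointed weighted chain $\theta$. Let $S_0$ consist of the real power series with positive constant term in noncommuting variables $y_{i,\nu}$, where $1\le i\le m$ and $\nu\in\Omega$. Evaluate the identity in $\Lead(\Omega,S_0)$ at the elements
\[
\bigl(\varphi_{x_i},\ \nu\mapsto c_{x_i}(\nu)(1+y_{i,\nu})\bigr).
\]
The value of a reduced word $w$ has second component $c_w(\omega)\widetilde w$ at $\omega$. Here $\widetilde w$ is a word in the $(1+y_{i,\nu})^{\pm1}$ from which $w$ is recovered by forgetting the indices $\nu$. So the words $\widetilde w$ are reduced and distinct, hence linearly independent. Consequently
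\[
\Sigma:=\sum_{w\text{ leading}}p_wc_w(\omega)\widetilde w\ne0 .
\]

Let $\omega'$ be the common value of $\varphi_w(\omega)$ for the leading words, and let $(\psi,d)$ be the value of $e$. The identity $p_+=p_-+e$ forces $\psi\omega\le\omega'$. Compare the terms on its two sides that send $\omega$ to $\omega'$. We find that $\Sigma=0$ if $\psi\omega<\omega'$, and that $\Sigma=d(\omega)$ if $\psi\omega=\omega'$. So $\Sigma=d(\omega)\in S_0$. Its constant term $\lc_\theta(p)$ is therefore positive.

\medskip\noindent\emph{Sufficiency.} Take $S=\Free$. Its addition is cancellative, so $B$ is a subring of $\Ser$ and $[a]=a$. Let $A=\supp p$, and put
\[
s=\sum_{w\in A}w,\qquad b=s^{-1}p=\sum_{w\in A}p_w\,s^{-1}w\in B.
\]
It suffices to show that $\xi(b)>0$ for every character $\xi$. For then $b\in S$ by Lemma~\ref{lem.char}\,\textbf{(a)}, and so $p=sb\in S$.

Fix $\xi$. For $u,w\in F$, set
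\[
\rho(u,w)=\frac{\xi((u+w)^{-1}w)}{\xi((u+w)^{-1}u)}\in[0,\infty].
\]
Clearly $\rho(gu,gw)=\rho(u,w)$ for $g\in F$. On any finite subset of $F$, apply Lemma~\ref{lem.weights} to the conditional system $\xi\circ\alpha$ formed with $z_w=w$. It gives $\rho(u,w)=\lim_{\tau\to0^+}\zeta_w/\zeta_u$. Hence the condition $\rho(u,w)>0$ defines a left-invariant total preorder $u\le w$ on $F$. Within one equivalence class, $\rho$ is finite and positive, and $\rho(u,w)=\rho(u,v)\rho(v,w)$.

Let $\Omega$ be the chain of equivalence classes, let $\omega$ be the class of $1$, and let $\varphi_g$ be left multiplication by $g$. Choose a representative $t(\nu)$ of each class $\nu$, with $t(\omega)=1$. Define
\[
c_g(\nu)=\rho\bigl(t(g\nu),\,g\,t(\nu)\bigr).
\]
The properties of $\rho$ give $c_{gg'}(\nu)=c_g(g'\nu)c_{g'}(\nu)$. So we have constructed a pointed weighted chain $\theta$.

The leading words of $p$ lie in one class $\nu$, and they satisfy $c_w(\omega)=\rho(t(\nu),w)$. Using weights $\zeta$ on $A\cup\{t(\nu)\}$, we obtain
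\[
\xi(s^{-1}w)=\lim_{\tau\to0^+}\frac{\zeta_w}{\zeta_A}=
\begin{cases}
c_w(\omega)\big/\sum_{w'\text{ leading}}c_{w'}(\omega),&\text{if $w$ is leading},\\
0,&\text{otherwise.}
\end{cases}
\]
Thus $\xi(b)$ is a positive multiple of $\lc_\theta(p)$, and so it is positive.

\medskip\noindent\emph{Decidability.} The number $\lc_\theta(p)$ involves only the points $\varphi_v(\omega)$, where $v$ is a suffix of a word in $\supp p$. As in the diagram method of Holland and McCleary \cite{HM}, these points form a finite chain carrying $m$ strictly increasing partial maps, with positive weights on the arrows. Conversely, every such diagram extends to automorphisms of $\Q$, and its weights may be chosen freely. The criterion therefore asks that finitely many computable commutative Laurent polynomials be positive on the positive orthant. This is decidable by Tarski's theorem.
\end{proof}

\section{The case of a ring}\label{sec.ring}

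For $k=\Z$ or $k=\Q$, a \emph{tower} over the free algebra $k\langle x\rangle=k\langle x_1,\ldots,x_m\rangle$ is a ring obtained from it in finitely many steps, each of which universally adjoins a two-sided inverse of one element. If $U$ is a tower over $\Z\langle x\rangle$, then $U\otimes\Q$ is the corresponding tower over $\Q\langle x\rangle$.

\subsection{Dividing by integers}

The vanishing of $\operatorname{Ext}^1$ used below is a standard feature of universal localization \cite{BD}.

\begin{lemma}\label{lem.torsion}
Every tower $U$ over $\Lambda=\Z\langle x\rangle$ is torsion-free as an abelian group.
\end{lemma}

\begin{proof}
Adjoining an inverse of $s$ selects the modules on which $s$ acts bijectively. By induction and the five lemma, $\Lambda$-linear maps between $U$-modules are $U$-linear, and every $\Lambda$-module extension of two $U$-modules is a $U$-module. Hence $\operatorname{Ext}^1_\Lambda(U,N)=0$ for every $U$-module $N$.

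Fix a prime $p$, and let $N=\{u\in U:pu=0\}$. Write $U=\Phi/H$ with $\Phi$ a free left $\Lambda$-module. There is an exact sequence of $\Lambda$-modules
\[
0\longrightarrow N\xrightarrow{\ \delta\ }H/pH\longrightarrow\Phi/p\Phi,
\qquad\delta(t+H)=pt+pH.
\]
Submodules of free modules over the free algebra $\mathbb F_p\langle x\rangle$ are free \cite{Cohn}. So the image of the last map is free over $\Lambda/p\Lambda$, and $\delta$ has a left inverse $r$.

Since $\operatorname{Ext}^1_\Lambda(U,N)=0$, the composite $H\to H/pH\xrightarrow{r}N$ extends to a map $r':\Phi\to N$. For $u=t+H\in N$ we get
\[
u=r\delta(u)=r'(pt)=p\,r'(t)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Q}]
The universal ring $U$ in which all the given expressions are defined is a tower over $\Z\langle x\rangle$. By hypothesis, $e=e'$ in $U\otimes\Q$. By Lemma~\ref{lem.torsion}, $e=e'$ in $U$. The identity then holds in every ring to which $U$ maps.
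\end{proof}

\subsection{Inverting linear forms}

The next lemma is an instance of the idea behind Cohn's factor-complete localizations \cite[Chapter 7]{Cohn}. We give a direct proof by linear representations.

\begin{lemma}\label{lem.inj}
Let $U$ be a tower over $\Q\langle x\rangle$, and let $\iota:U\to\Ser$ be an injective homomorphism with $\iota(x_i)=\lambda_i+y_i$, where $\lambda_i\in\Q$. Let $s$ be a polynomial of degree at most $1$ in the $x_i$ with $s(\lambda)\ne0$. Let $U'$ be obtained from $U$ by adjoining $s^{-1}$. Then the extension of $\iota$ to $U'$ is injective.
\end{lemma}

\begin{proof}
A tuple $A$ of $m$ rational $n\times n$ matrices makes $\Q^n$ a module over a free algebra. Put
\[
L_A=1-\sum_iA_i(x_i-\lambda_i).
\]
Call $A$ \emph{good} if $L_{A'}$ is invertible over $U'$ for every composition factor $A'$ of $A$. Submodules, quotients and extensions of good modules are good. If $A$ is good, then $L_A$ is invertible over $U'$, since it is block triangular in a suitable basis.

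Consider elements of the form $cL^{-1}b$, where $b$ and $c$ are rational vectors and $L$ is an invertible matrix with entries of degree at most $1$. The value of $L$ at $x=\lambda$ is invertible, as one sees by applying $\iota$. So we can always normalize $L$ to the form $L_A$. Scalars and the $x_i$ have such representations, of size at most $2$. Sums are represented by direct sums. Products and inverses are represented by
\begin{equation}\label{eq.real}
\begin{aligned}
(cL^{-1}b)(c'L'^{-1}b')&=\begin{pmatrix}c&0\end{pmatrix}\begin{pmatrix}L&-bc'\\0&L'\end{pmatrix}^{-1}\begin{pmatrix}0\\b'\end{pmatrix},\\
(cL^{-1}b)^{-1}&=-\begin{pmatrix}0&1\end{pmatrix}\begin{pmatrix}L&b\\c&0\end{pmatrix}^{-1}\begin{pmatrix}0\\1\end{pmatrix}.
\end{aligned}
\end{equation}
In the second line, the block matrix is invertible whenever $L$ and $cL^{-1}b$ are. Two conclusions follow. First, the elements $cL_A^{-1}b$ with $A$ good form a subalgebra $U_0$ of $U'$. Second, every element of $U$ can be written as $cL_A^{-1}b$ with $L_A$ invertible over $U$.

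Any $A$ with $L_A$ invertible over $U$ is good. Indeed, suppose that $L_A$ is block upper triangular with diagonal blocks $L_1$ and $L_2$. Then $L_1$ has a left inverse over $U$, and $L_2$ has a right inverse over $U$. Both blocks are invertible over $\Ser$, and $\iota$ is injective on $U$. So these one-sided inverses are two-sided, and induction on the size of $A$ applies.

Thus $U_0$ contains the image of $U$. It also contains $s^{-1}$, which has a representation of size $1$. Hence $U_0=U'$.

Now let $A$ be good, and suppose that $\iota(cL_A^{-1}b)=0$. Then $cA_{i_1}\cdots A_{i_k}b=0$ for all $i_1,\ldots,i_k$. So $c$ vanishes on the submodule generated by $b$. In a basis adapted to this submodule, $L_A$ is block upper triangular and both diagonal blocks are invertible over $U'$. The vector $b$ is supported on the first block, and $c$ on the second. Therefore $cL_A^{-1}b=0$.
\end{proof}

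\subsection{Toggle identities}

\begin{proof}[Proof of Theorem~\ref{thm.toggle}]
Both sides of a toggle identity are subtraction-free expressions in the $m=|\widehat P|$ initial labels. The matrices used in Section~\ref{sec.cor} to prove \textbf{(b)}$\Rightarrow$\textbf{(c)} form admissible labelings. So the two sides have the same expansion, and Theorem~\ref{thm.main} proves the claim for skew semifields.

For rings, consider two kinds of \emph{moves} on an $m$-tuple of units.
\begin{enumerate}
\item[(I)] Replace one entry by its inverse.
\item[(II)] Multiply one entry on the left by the sum $s$ of a nonempty set of other entries, where $s$ is required to be invertible.
\end{enumerate}
The toggle $T_v$ is the following sequence of moves. Invert the labels of the upper covers of $v$. Multiply the label of $v$ by their sum, and invert the result. Multiply it by the sum of the labels of the lower covers. Finally, restore the labels of the upper covers. For an admissible labeling, both sums are invertible, so all these moves can be performed.

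Let $U_j$ be the universal ring containing tuples of units $x^{(0)},\ldots,x^{(j)}$ related by the first $j$ moves. Then $U_0=\Z[F]$. The ring $U_{j+1}$ either equals $U_j$ or is obtained from it by inverting a sum of entries of $x^{(j)}$. Each move can be undone under the same invertibility condition. Consequently $U_j$ is a tower over $\Z\langle x^{(j)}\rangle$, as well as over $\Z\langle x^{(0)}\rangle$.

Let $\iota_j:U_j\otimes\Q\to\Ser$ send $x_i^{(0)}$ to $1+y_i$. We prove by induction that $\iota_j$ is injective. For $j=0$, this is the embedding of $\Q[F]$. For the induction step, write $\iota_j(x_i^{(j)})=\lambda_i+y_i'$, where $\lambda_i>0$ and $y_i'$ has no constant term. The linear parts of the $y_i'$ are linearly independent, because each move replaces one of them by a nonzero multiple of itself plus a combination of the others. So $y_i\mapsto y_i'$ defines an automorphism of $\Ser$. After composing $\iota_j$ with the inverse of this automorphism, we may apply Lemma~\ref{lem.inj}. It shows that $\iota_{j+1}$ is injective.

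Let $U$ be the ring obtained after the last move. By Lemma~\ref{lem.torsion}, the composite $U\to U\otimes\Q\to\Ser$ is injective. The toggle identity holds in $\Ser$, and so it holds in $U$. Every admissible labeling over a ring $\K$ is the image of $x^{(0)}$ under a homomorphism $U\to\K$. Hence the identity holds for that labeling.
\end{proof}

\section{Open questions}\label{sec.open}

The question in \cite[\S12]{GR} concerns semirings in which only the denominators of rowmotion are assumed invertible. Corollary~\ref{cor.main}\,\textbf{(d)} may require further inverses, so our results do not settle it in that generality. They do suggest a version for all posets.

\begin{question}
Does Corollary~\ref{cor.row} hold over every semiring?
\end{question}

Theorem~\ref{thm.polya} treats Laurent polynomials only.

\begin{question}
Is it decidable whether a given element of the free skew field has a subtraction-free expression?
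\end{question}

\end{document}
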